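\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Dv}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\title[$K/n=1/x_1+\dots+1/x_k$ without an exceptional set]{The equations $K/n=1/x_1+\dots+1/x_k$ without an exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Schinzel conjectured that $K/n$ is a sum of three unit fractions as soon as $n$ is large in terms of $K$; the case $K=4$
goes back to Erd\H{o}s and Straus. Sieve methods prove this outside an exceptional set. For an arbitrary $n$, the number
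of terms was only known to be $O(\min(K,\log\log n))$. We prove that for all $n\ge K^2$ the fraction $K/n$ is a sum of
at most
\[
(1+o(1))\log_2\log(K+\log n)
\]
unit fractions. For numerators up to a power of $\log n$ this lowers $\log\log n$ to $\log\log\log n$. If a single unit
fraction may be subtracted, the denominator drops out of the bound: $O(\log\log K)$ terms suffice for all $n>K$, and
this order is best possible. We also deduce Schinzel's conjecture, with a constant independent of $K$ in place of three,
from a weak hypothesis of Cram\'er type on the divisor function. The method is elementary. A short vector in a plane
lattice replaces $n$ by a much smaller denominator with many divisors, and random linear forms in these divisors supply
the unit fractions. The conjectures with three terms remain open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a rational number $\alpha\ge0$ let $\ell(\alpha)$, the \emph{length} of $\alpha$, be the least $k$ for which
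\begin{equation}\label{eq:main}
\alpha=\frac1{x_1}+\dots+\frac1{x_k},\qquad x_1,\dots,x_k\in\Z_{>0},
\end{equation}
has a solution; thus $\ell(0)=0$. We allow repeated denominators. For $\alpha<1$ they can be removed without increasing
$k$ \cite{Takenouchi}. The Erd\H{o}s--Straus conjecture \cite{Erdos} states that $\ell(4/n)\le3$ for $n\ge2$, and
Schinzel's conjecture \cite{Sierpinski} that $\ell(K/n)\le3$ for $n\ge n_0(K)$. The greedy algorithm gives
$\ell(K/n)\le K$. We know of no $K\ge4$ for which even $K-1$ terms have been shown to suffice for all large $n$.

Partial results are of two kinds. Those of the first kind fix the number of terms and bound the number of exceptions.
Vaughan \cite{Vaughan} showed that three terms suffice for all but $N\exp(-c_K(\log N)^{2/3})$ of the $n\le N$.
Elsholtz \cite{Elsholtz} obtained larger exponents for more terms, and Pomerance and Weingartner \cite{PW} made
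Vaughan's bound uniform in $K$. Recently Dahan \cite{Dahan} announced the exponent $5/7$ for $K=4$, and Trybushnyi
\cite{Try} proved the exponent $3/4$ for $K$ up to a constant times $(\log N)^3$. He also showed that, in an independent
model, square-sieve weights cannot go further. None of these results says anything about a given $n$.

Results of the second kind hold for every $n>K$ and let the number of terms grow. After work of Erd\H{o}s \cite{Erdos}
and Vose \cite{Vose}, Erd\H{o}s's conjecture $\ell(K/n)\ll\log\log n$ was proved in 2026 \cite{OpenAI}. Bloom and van
Doorn \cite{BvD} simplified the proof and obtained the bound $(16+o(1))\log_2\log n$. To our knowledge, the best bound
valid for all denominators has therefore been
\begin{equation}\label{eq:known}
\ell(K/n)\ll\min(K,\ \log\log n).
\end{equation}
Once $K$ exceeds $\log\log n$, this draws no advantage from the size of the numerator, although three terms are expected
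to suffice for $K$ up to about $(\log n)^2$ \cite[\S1]{PW}.

\subsection{The results}

\begin{theorem}\label{thm:A}
Let $4\le K<n$, and put $\kappa=\log_2\log_2(K+\log n)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $n\ge K^2$, then $\ell(K/n)\le\kappa+O(\kappa^{3/4})$.
\item In all cases, $\ell(K/n)\le2\kappa+O(\kappa^{3/4})$.
\end{enumerate}
\end{theorem}

In particular,
\[
\ell(K/n)\ll\log\log K+\log\log\log n\qquad(n\ge16).
\]
For $\log\log n\le K\le(\log n)^{O(1)}$ this is exponentially smaller than \eqref{eq:known}. For $K$ of the size of $n$ it
recovers the theorem of \cite{OpenAI}. Let $E_{K,k}(N)$ be the number of $n$ with $K<n\le N$ and $\ell(K/n)>k$.

\begin{corollary}\label{cor:empty}
Fix $A,\eps>0$. Let $K$ be sufficiently large and $2K\le N\le\exp(K^A)$. Then $E_{K,k}(N)=0$ for
$k\ge(2+\eps)\log_2\log K$, and $E_{K,k}(N)>0$ for $k\le(1-\eps)\log_2\log K$.
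\end{corollary}

This determines, up to a factor $2+o(1)$, the number of terms at which the exceptional set disappears. The range includes
the critical scale $K\asymp(\log N)^3$ of \cite{Try}. It also includes all $N\le\exp(K^{1/2+\eps})$, where the exceptions
to Schinzel's conjecture are expected to lie \cite[\S1]{PW}.

Schinzel also conjectured that $K/n=1/x\pm1/y\pm1/z$ is solvable for $n\ge n_0(K)$. This is known for $K<36$
\cite{StewartWebb}; see \cite[D11]{Guy}. For general $K$, the best bound independent of $n$ that we know for signed sums
is $\log_2K+1$ terms, from the greedy algorithm with rounding to the nearest integer. We lower this exponentially, and
one minus sign is enough.

\begin{theorem}\label{thm:B}
Let $4\le K<n$, and put $\kappa_0=\log_2\log_2K$. There is an integer $z\ge1$ such that
\[
\ell\Bigl(\frac Kn+\frac1z\Bigr)\le
\begin{cases}
\kappa_0+O(\kappa_0^{3/4})&\text{if }n\ge K^2,\\
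2\kappa_0+O(\kappa_0^{3/4})&\text{in all cases.}
\end{cases}
\]
\end{theorem}

Even with arbitrary signs, almost all $n\in(K,2K]$ require $(1-o(1))\log_2\log K$ terms (Proposition~\ref{prop:lower}).
So the maximal signed length of a proper fraction with numerator $K$ has the exact order $\log\log K$.

Our third theorem gives a bounded number of positive terms whenever an integer just above $n/K$ has many divisors.

\begin{theorem}\label{thm:C}
Let $A,K\ge1$ and $n\ge n_0(A)$ be integers. If some integer $M\ge n/K$ satisfies
\[
\tau(M)^A\ge(KM-n)+\log n,
\]
then $\ell(K/n)\ll A^3$.
\end{theorem}

The classical criteria for three terms ask for a divisor in a prescribed residue class. Here only the number of divisors
matters. Consider the following hypothesis.
\begin{enumerate}[label=\textup{(H)}]
\item There is an integer $A_0\ge1$ such that, for all large $y$, the interval $[y,\,y+(\log y)^{A_0}]$ contains an
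integer with at least $(\log y)^{1/A_0}$ divisors.
\end{enumerate}
Almost all integers near $y$ have $(\log y)^{\log2+o(1)}$ divisors, so (H) merely excludes long runs of very atypical
integers. From a model of Cram\'er type, Lau \cite[\S7]{Lau} predicts much more: an integer with about $2\log\log y$
distinct prime factors in every interval of length $(\log y)^{2\log2+\eps}$ at $y$.

\begin{corollary}\label{cor:weak}
Assume \textup{(H)}. Then there is a constant $k$ such that $\ell(K/n)\le k$ for all $K\ge1$ and all $n\ge e^K$.
Moreover $\max_{n>K}\ell(K/n)\asymp\log\log K$ for $K\ge4$.
\end{corollary}

We do not prove the Erd\H{o}s--Straus conjecture, and we do not improve the exponent $3/4$ for three terms. For a fixed
$K$, Theorem~\ref{thm:A} is weaker than the greedy bound once $n$ exceeds a triple exponential in $K$. Theorem~\ref{thm:B}
has no such limitation. Proposition~\ref{prop:barrier} explains the difference: with positive terms only, no finite list
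of polynomial identities can beat the greedy bound. All results except Corollary~\ref{cor:weak} are unconditional.

\subsection{The strategy}\label{sec:plan}

Let $D,x\ge1$ and $s,r$ be integers with $sn+r=KDx$. Division by $Dnx$ gives
\begin{equation}\label{eq:id}
\frac Kn=\frac1x\cdot\frac sD+\frac1{nx}\cdot\frac rD .
\end{equation}
If $s,r\ge0$, then $\ell(K/n)\le\ell(s/D)+\ell(r/D)$. The case $x=1$ is the identity of Erd\H{o}s behind the known bounds
in terms of $n$, and it needs $D$ to be at least about $n/K$. The cases $D=ab$, $\{s,r\}=\{1,e\}$ with $e\mid a+b$ give
the three-term solutions of Types~I and~II \cite{ET}. We leave $x$ free. Then only the class of $n$ modulo $KD$ matters,
and $D$ can be far smaller than $n$.

\emph{The count.} The pairs $(s,r)$ form a lattice of determinant $KD$, so we may expect $|sr|\le KD$. If $D$ has about
$T$ divisors, then $j$ of them can be chosen in about $T^j$ ways, and a numerator $u$ should cost $\log u/\log T$ unit
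fractions. For the product of the first $t$ primes, $T=2^t$ and $\log D/\log T\sim\log_2t$. With $T\approx K$ the total
cost is about $\log_2\log K$.

\emph{The signs.} A short lattice vector may have coordinates of opposite signs. If $n\equiv1\pmod{KD}$, the lattice
contains $(1,-1)$, and every non-zero vector in the positive quadrant has $s+r\ge KD$. One subtraction removes this
difficulty. Without it we have to change $D$. The proof has three steps.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{A modulus at which $n$ is not a small fraction} (\S\ref{sec:lattice}). The integers $sn-r$ with small
$s,r\ge1$ are not zero, so some $q\le T^{O(1)}\log n$ divides none of them. If $q\mid D$, the lattice has a short vector
in the positive quadrant. This is the only place in the proof of Theorem~\ref{thm:A} where the size of $n$ costs
anything, and it is why we take $T\approx K+\log n$.
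\item \emph{Zero sums of divisors} (\S\ref{sec:zero}). If $u\le T^{j-1}$ is prime to the differences of $T$ divisors of
$M$, then a random linear form in $j$ of these divisors vanishes somewhere modulo $u$. This writes $u/(MX)$ with $j+1$ unit
fractions, where $X$ is a product of random coefficients. By a sieve, such $u$ occur with small gaps.
\item \emph{Digits} (\S\ref{sec:exp}). A few greedy steps put divisors of all sizes into the denominator without
increasing the numerator. We expand the numerator along these divisors, with the integers of (ii) as digits.
\end{enumerate}

Steps (ii) and (iii) refine the argument of \cite{OpenAI}, in the form given in \cite{BvD}. We take four ideas from there:
\begin{itemize}[leftmargin=*]
\item writing a multiple of $u$ as a short sum of divisors;
\item controlling the bad moduli through the differences of the divisors;
\item splitting an arbitrary numerator into good ones;
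\item expanding into digits along the divisors produced by greedy steps.
\end{itemize}
Those papers obtain the zero sums from a sum-product estimate. We use pairwise independence instead, as in universal
hashing \cite{CarterWegman}. This loses no constant factor and works for any $M$ with many divisors. What takes $n$ out
of the problem is the identity \eqref{eq:id} together with step (i).

\subsection{Organization and conventions}
Sections~\ref{sec:lattice}--\ref{sec:exp} carry out the three steps. Section~\ref{sec:scale} proves
Theorems~\ref{thm:A} and~\ref{thm:B}, \S\ref{sec:div} proves Theorem~\ref{thm:C}, and \S\ref{sec:lower} gives the lower
bound and the two corollaries. Section~\ref{sec:disc} discusses the limits of the method. Apart from Chebyshev's
estimates and the divisor bound, the only result quoted in the proofs is the fundamental lemma of sieve theory, in
Appendix~\ref{app:sieve}.

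We write $\tau(m)$ for the number of divisors of $m$, $\log_b$ for the logarithm to base $b$, and
$\log_b^+u=\log_b\max(u,1)$. Implied constants are absolute, except in Corollaries~\ref{cor:empty} and~\ref{cor:weak},
where they may depend on $A$, $\eps$ or (H). Fractions need not be reduced. We use without comment that
\[
\ell(\alpha+\beta)\le\ell(\alpha)+\ell(\beta),\qquad\ell(\alpha/w)\le\ell(\alpha)\quad(w\in\Z_{>0}).
\]

\section{The lattice}\label{sec:lattice}

For integers $m,n\ge1$ let $\Lambda=\{(s,r)\in\Z^2:\ m\mid sn+r\}$, a lattice of determinant $m$.

\begin{lemma}[Short vectors]\label{lem:short}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a non-zero $(s,r)\in\Lambda$ with $|s|,|r|\le\sqrt m$.
\item Let $1\le H\le\sqrt m$, and suppose that $m\nmid sn-r$ for all integers $1\le s,r\le H$. Then there is a non-zero
$(s,r)\in\Lambda$ with $0\le s,r\le m/H$ and $\max(s,1)\max(r,1)\le m$.
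\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Thue's lemma. There are more than $m$ integer points in $[0,\sqrt m]^2$, so two of them differ by a vector
of $\Lambda$.

(b) Let $w$ be a non-zero vector of $\Lambda$ of least sup-norm $\sigma$. By (a), $\sigma\le\sqrt m\le m/H$. If $w$ or
$-w$ has non-negative coordinates, it is the required vector. Otherwise we may assume $w=(s_0,-r_0)$ with $s_0,r_0\ge1$.
Then $m\mid s_0n-r_0$, so $\sigma>H$.

By minimality $w$ is primitive in $\Lambda$, so it belongs to a basis. Hence the line $r_0s+s_0r=m$ contains a point
$(s,r)$ of $\Lambda$, and we may move this point along the line by multiples of $w$. If $\sigma=s_0$, we arrange that
$0\le s<\sigma$. Then $r_0s<\sigma^2\le m$, so
\[
0<r=\frac{m-r_0s}{\sigma}\le\frac m\sigma .
\]
Both coordinates are at most $m/\sigma<m/H$, and $\max(s,1)\,r\le m$. If $\sigma=r_0$, we exchange the roles of the two
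coordinates.
\end{proof}

\begin{lemma}[The auxiliary modulus]\label{lem:q}
Let $n>H\ge1$ be integers. There is a positive integer $q\le2H^2\log_2n+2$ that divides none of the numbers $sn-r$ with
$1\le s,r\le H$.
\end{lemma}

\begin{proof}
These numbers lie in $[1,n^2)$, so their product $\Pi$ satisfies $1\le\Pi<n^{2H^2}$. Put $y=\lfloor2H^2\log_2n\rfloor+2$.
By the Chebyshev-type bound $\lcm(1,\dots,y)\ge2^{y-1}$ (see \cite{Nair}), we have $\lcm(1,\dots,y)>\Pi$. So some $q\le y$
does not divide $\Pi$.
\end{proof}

\begin{proposition}[Change of denominator]\label{prop:transfer}
Let $K,T\ge1$ and $n>KT$ be integers. There is a positive integer $q\le2(KT)^2\log_2n+2$ with the following property. For
every multiple $D$ of $q$ with $D\ge KT^2$, the identity \eqref{eq:id} holds for some integers $x\ge1$ and $s,r$ with
\[
0\le s,r\le D/T,\qquad\max(s,1)\max(r,1)\le KD .
\]
\end{proposition}

\begin{proof}
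Take $q$ from Lemma~\ref{lem:q} with $H=KT$, and put $m=KD$. Then $H^2\le m$ and $q\mid m$, so
Lemma~\ref{lem:short}(b) applies, with $m/H=D/T$. For the vector $(s,r)$ that it gives, $x=(sn+r)/m$ is a positive
integer.
\end{proof}

\section{Zero sums of divisors}\label{sec:zero}

The following consequence of the sieve is proved in Appendix~\ref{app:sieve}.

\begin{lemma}[Sieve]\label{lem:sieve}
There is an absolute integer constant $C_1\ge1$ with the following property. Let $\omega\ge2$, let $\Delta\ge1$ have at
most $\omega$ distinct prime factors, and let $v$ be an even integer. Then every set of at least $\omega^{C_1}$ consecutive
integers contains an integer $u$ with $\gcd(u(v-u),\Delta)=1$.
\end{lemma}

\begin{lemma}[Random linear forms]\label{lem:hash}
Let $j\ge2$, let $\Dv$ be a set of $T\ge2j+2$ integers, and let $\Delta$ be the product of the differences $d'-d$ over all
$d<d'$ in $\Dv$. There are $2j$ integer vectors in $[1,T^j]^{j+1}$ with the following property. For every positive integer
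$u\le T^{j-1}$ prime to $\Delta$, there are one of these vectors, $(X_0,\dots,X_j)$, and $d_1,\dots,d_j\in\Dv$ such that
\[
u\mid X_0+X_1d_1+\dots+X_jd_j .
\]
\end{lemma}

\begin{proof}
Fix $u$, and write $L(\mathbf d)=X_0+\sum_iX_id_i$ for $\mathbf d\in\Dv^j$. Say that the vector $(X_0,\dots,X_j)$
\emph{fails} if $u\nmid L(\mathbf d)$ for all $\mathbf d$.

\emph{A uniform vector modulo $u$.} Let $(X_0,\dots,X_j)$ be uniform on $(\Z/u\Z)^{j+1}$. If $\mathbf d\ne\mathbf d'$, then
some $d_i-d_i'$ is a unit modulo $u$. For fixed values of the other coordinates, the map
$(X_0,X_i)\mapsto(L(\mathbf d),L(\mathbf d'))$ is then a bijection of $(\Z/u\Z)^2$. So the events $u\mid L(\mathbf d)$ are
pairwise independent, and each has probability $1/u$. The number of those that occur has mean $T^j/u$ and variance at most
$T^j/u$. By Chebyshev's inequality the vector fails with probability at most $u/T^j\le1/T$.

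\emph{A uniform vector in the box.} A residue class modulo $u$ has at most $T^j/u+1\le(1+1/T)T^j/u$ members in $[1,T^j]$.
So a uniform integer vector in $[1,T^j]^{j+1}$ fails with probability at most
\[
\Bigl(1+\frac1T\Bigr)^{j+1}\frac1T\le\frac2T\le T^{-1/2}.
\]
The probability that $2j$ independent vectors all fail is at most $T^{-j}$, and there are at most $T^{j-1}$ values of $u$.
\end{proof}

In the rest of this section and in the next one, $T,M,a,j$ are positive integers with
\begin{equation}\label{eq:data}
\tau(M)\ge T,\qquad\log_2M\le T^a,\qquad j\ge g+3,\qquad T\ge2j+2,\qquad\text{where }g=C_1(a+2).
\end{equation}
We put $B=T^{j-1}$ and $G=T^g$, so that $B\ge T^2G$.

\begin{proposition}[Digits]\label{prop:digits}
There is a positive integer $X\le T^{3j^3}$ with the following two properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any $G$ consecutive integers in $[1,B]$ include an integer $u$ with $\ell(u/(MX))\le j+1$.
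\item Every integer $v$ with $0\le v\le B/2$ satisfies $\ell(v/(MX))\le2j+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:hash} to a set $\Dv$ of $T$ positive divisors of $M$, and let $X$ be the product of all coordinates
of the $2j$ vectors. Then $X\le T^{2j^2(j+1)}\le T^{3j^3}$. Let $1\le u\le B$ be prime to $\Delta$. With $d_0=1$ we have
$\sum_{i=0}^jX_id_i=uy$ for some integer $y\ge1$. Since $X_id_i\mid MX$, every term on the right of
\[
\frac u{MX}=\sum_{i=0}^j\frac{X_id_i}{yMX}
\]
is a unit fraction. Hence $\ell(u/(MX))\le j+1$.

The number of prime factors of $\Delta$ is at most $\log_2\Delta\le T^2\log_2M\le T^{a+2}$. So Lemma~\ref{lem:sieve}
applies to every set of $G$ consecutive integers. With the even integer $0$ it gives (a).

For (b), let $1\le v\le B/2$ and put $w=2\lfloor B/(2v)\rfloor$. Then $vw$ is even and $G\le B/2<vw\le B$. By
Lemma~\ref{lem:sieve} there is $u\in[1,G]$ such that both $u$ and $vw-u$ are prime to $\Delta$. Both lie in $[1,B]$, so
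\[
\ell\Bigl(\frac v{MX}\Bigr)\le\ell\Bigl(\frac{vw}{MX}\Bigr)\le\ell\Bigl(\frac u{MX}\Bigr)+\ell\Bigl(\frac{vw-u}{MX}\Bigr)\le2j+2.\qedhere
\]
\end{proof}

\section{Dense divisors and the expansion into digits}\label{sec:exp}

Call a positive integer \emph{dense} if the ratio of any two consecutive divisors is at most $2$ (compare
\cite{Tenenbaum}). Powers of $2$ are dense.

\begin{lemma}\label{lem:dense}
Let $W$ be dense.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every real $y$ with $\frac12<y\le W$, the integer $W$ has a divisor in $[y,2y)$.
\item For every positive integer $x\le2W$, the integer $Wx$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the least divisor that is at least $y$. It is either $1$, or at most twice a divisor smaller than $y$.

(b) Let $e<Wx$ be a divisor of $Wx$. We need a divisor in $(e,2e]$. If $e<W$, there is one among the divisors of $W$. If
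$e\ge x$, there is one of the form $xd$ with $d\mid W$. In the remaining case $W\le e<x\le2e$, and we take $x$.
\end{proof}

\begin{proposition}[Expansion]\label{prop:expand}
Assume \eqref{eq:data}, and let $X$ be as in Proposition~\ref{prop:digits}. Let $W$ and $D$ be dense, with $W\mid D$ and
$W\ge T$. Let $Z$ be a positive integer with $WMX\mid DZ$. Then every integer $u$ with $0\le u\le D/T$ satisfies
\[
\ell\Bigl(\frac u{DZ}\Bigr)\le\frac{j+1}{j-g-2}\,U+\log_2(1+U)+2j+4,\qquad\text{where }U=\log_T^+u .
\]
\end{proposition}

The factor $MX$ of the denominator pays for the digits, and the factor $W$ supplies their place values. At the start $W$
may be much smaller than $u$, so we first enlarge it. Each unit fraction spent on this roughly doubles $\log W$.

\begin{proof}
\emph{Enlarging $W$.} Put $(u_0,W_0,D_0)=(u,W,D)$, $\Theta_0=T$ and $\Theta_{i+1}=\Theta_i^2/2$. We construct integers
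$u_i\ge0$ and dense integers $W_i,D_i$ such that
\begin{equation}\label{eq:inv}
u_i\le u,\qquad u_i\Theta_i\le D_i,\qquad W_i\ge\Theta_i,\qquad D_i/W_i=D/W,
\end{equation}
and such that $u/(DZ)-u_i/(D_iZ)$ is a sum of $i$ unit fractions. If some $u_i$ is zero, we stop.

Given the data at stage $i$ with $u_i\ge1$, choose $d\mid D_i$ with $u_i\Theta_i/2\le d<u_i\Theta_i$ by
Lemma~\ref{lem:dense}(a). Put $x=\lceil d/u_i\rceil$, so that $\Theta_i/2\le x\le\Theta_i+1\le2W_i$. Define
\[
u_{i+1}=u_ix-d\in[0,u_i),\qquad W_{i+1}=W_ix,\qquad D_{i+1}=D_ix .
\]
Then
\[
\frac{u_i}{D_iZ}=\frac d{D_ixZ}+\frac{u_{i+1}}{D_{i+1}Z},
\]
and the first term on the right is a unit fraction. By Lemma~\ref{lem:dense}(b), $W_{i+1}$ and $D_{i+1}$ are dense. Since
$\Theta_{i+1}\le\Theta_ix$, the conditions \eqref{eq:inv} persist.

We have $\Theta_i=2(T/2)^{2^i}\ge T^{2^{i-1}}$. So after at most $\log_2(1+U)+2$ steps, either the numerator is zero and we
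are done, or we have reached a fraction $v/(D'Z)$ and a dense integer $W'$ with
\[
v\le u\le W',\qquad W'MX\mid D'Z .
\]
For every divisor $w$ of $W'$, the quotient $D'Z/(wMX)$ is an integer. Therefore
\begin{equation}\label{eq:place}
\ell\Bigl(\frac{cw}{D'Z}\Bigr)\le\ell\Bigl(\frac c{MX}\Bigr)\qquad(c\in\Z_{\ge0},\ w\mid W').
\end{equation}

\emph{Removing digits.} Suppose $v>B/2$. By Lemma~\ref{lem:dense}(a) there is $w\mid W'$ with $v/B\le w<2v/B$. Then
$G\le B/2<v/w\le B$, so the $G$ consecutive integers ending at $\lfloor v/w\rfloor$ lie in $[1,B]$. Choose $c$ among them
by Proposition~\ref{prop:digits}(a). By \eqref{eq:place}, at the cost of $j+1$ unit fractions we may replace $v$ by
$v-cw$, and
\[
0\le v-cw<Gw<\frac{2G}B\,v\le\frac v{T^{j-g-2}} .
\]
We repeat this as long as the numerator exceeds $B/2$. If there is an $h$-th round, then at its start
\[
T^{j-g-2}\le B/2<v\le u\,T^{-(h-1)(j-g-2)} .
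\]
So the number of rounds is at most $U/(j-g-2)$.

\emph{The last digit.} The final numerator is at most $B/2$. By Proposition~\ref{prop:digits}(b) and \eqref{eq:place} with
$w=1$, it costs at most $2j+2$ unit fractions. Adding the three contributions gives the bound.
\end{proof}

\section{\texorpdfstring{One scale: proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}{One scale: proofs of Theorems 1.1 and 1.3}}\label{sec:scale}

\begin{proposition}[One scale]\label{prop:scale}
There is an absolute constant $t_0$ with the following property. Let $t\ge t_0$ be an integer, $T=2^t$, $\lambda=\log_2t$
and $1\le K\le T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $KT<n\le e^T$, then $\ell(K/n)\le\lambda+O(\lambda^{3/4})$.
\item If $n>e^T$, then $\ell(K/n+1/z)\le\lambda+O(\lambda^{3/4})$ for some integer $z\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The denominator.} Let $M$ be the product of the first $t$ primes, so that $\tau(M)=T$. The $t$-th prime is
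$O(t\log t)$, and hence
\[
\log_TM\le\lambda+O(\log\lambda).
\]
Take $a=1$, $g=3C_1$ and $j=\lceil\lambda^{1/4}\rceil$. Then \eqref{eq:data} holds if $t_0$ is large. Let $X$ be as in
Proposition~\ref{prop:digits}, and put $W=T^{3j^3}$, a power of $2$. For a positive integer $q\le T^6$ put
\[
D=WXqM .
\]
The numbers $X$ and $q$ and the primes of $M$ are all at most $W$. So $D$ is dense, by repeated use of
Lemma~\ref{lem:dense}(b). Moreover
\begin{equation}\label{eq:sizeD}
D\ge9KT^2,\qquad\log_T(KD)\le6j^3+7+\log_TM\le\lambda+O(\lambda^{3/4}).
\end{equation}
Apply Proposition~\ref{prop:expand} with $Z=1$. Here $U=O(\lambda)$ and $(j+1)/(j-g-2)=1+O(\lambda^{-1/4})$. We obtain
\begin{equation}\label{eq:cost}
\ell(u/D)\le\log_T^+u+O(\lambda^{3/4})\qquad(0\le u\le D/T).
\end{equation}

\emph{Part \textup{(a)}.} Take $q$ from Proposition~\ref{prop:transfer}. It satisfies $q\le2T^4\log_2n+2\le T^6$. That
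proposition gives $s$ and $r$ to which \eqref{eq:cost} applies, and
\[
\ell(K/n)\le\ell(s/D)+\ell(r/D)\le\log_T(KD)+O(\lambda^{3/4}).
\]
Now use \eqref{eq:sizeD}.

\emph{Part \textup{(b)}.} Take $q=1$ and $m=KD$. By \eqref{eq:sizeD}, $\log m=O(t\lambda)$, so $n>m$ if $t_0$ is large. Let
$(s,r)$ be the vector of Lemma~\ref{lem:short}(a). Since $\sqrt m<m$, we cannot have $s=0$, and we may assume $s\ge1$. Then
$x=(sn+r)/m$ is a positive integer, and \eqref{eq:id} holds.

By Lemma~\ref{lem:dense}(a) there is $d\mid D$ with $|r|\le d\le2\sqrt m$. With $z=nxD/d$,
\[
\frac Kn+\frac1z=\frac1x\cdot\frac sD+\frac1{nx}\cdot\frac{r+d}D .
\]
Both $s$ and $r+d$ lie in $[0,3\sqrt m]$, and $3\sqrt m\le D/T$ by \eqref{eq:sizeD}. So by \eqref{eq:cost} the length of the
right side is at most $\log_T(9KD)+O(\lambda^{3/4})$, and \eqref{eq:sizeD} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
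Let $t$ be the least integer with $t\ge t_0$ and $T=2^t\ge K+\log n$. Then $\lambda=\log_2t=\kappa+O(1)$. Note that
$\kappa\ge1$, so the error term absorbs constants.

Start from $K_0/n_0=K/n$. As long as $K_i>0$ and $n_i\le K_iT$, subtract the unit fraction $1/x$ with
$x=\lceil n_i/K_i\rceil\le T$. This leaves $K_{i+1}/n_{i+1}$, where
\[
K_{i+1}=K_ix-n_i\in[0,K_i),\qquad n_{i+1}=n_ix\le T^3 .
\]
When the process stops, either the remainder is zero, or $K_i\le T$ and $K_iT<n_i\le\max(n,T^3)\le e^T$. In the second case
Proposition~\ref{prop:scale}(a) shows that the remainder has length at most $\kappa+O(\kappa^{3/4})$.

It remains to count the steps. While $K_{i+1}>0$, the ratios $\rho_i=n_i/K_i$ satisfy
$\rho_{i+1}\ge\rho_i\lceil\rho_i\rceil\ge\rho_i^2$. Since $\rho_0>1$, we have $\rho_1\ge2$, and so $\rho_i\ge2^{2^{i-1}}$.
The process stops once $\rho_i>2^t$, hence after at most $\lambda+2$ steps. This proves (b).

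If $n\ge K^2$, then $\rho_0\ge\sqrt n\ge4$ and $K+\log n\le2\sqrt n$. So $T\le\max(2^{t_0},\rho_0^2)$, and there are only
$O(1)$ steps. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $t$ be the least integer with $t\ge t_0$ and $T=2^t\ge K$. Then $T\ll K$ and $\log_2t=\kappa_0+O(1)$. If $n>e^T$, apply
Proposition~\ref{prop:scale}(b). If $n\le e^T$, then $\kappa=\kappa_0+O(1)$, and the claim follows from
Theorem~\ref{thm:A}, with any $z$.
\end{proof}

\section{\texorpdfstring{Integers with many divisors: proof of Theorem~\ref{thm:C}}{Integers with many divisors: proof of Theorem 1.4}}\label{sec:div}

In \S\ref{sec:scale} we had to put $M$ into $D$. This made the numerators as large as $\sqrt M$ or more, and it was the main
cost. Under the hypothesis of Theorem~\ref{thm:C}, a single unit fraction brings $M$ into the denominator, and the
numerator stays small.

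\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $K'=KM-n$, so that
\[
\frac Kn=\frac1M+\frac1M\cdot\frac{K'}n .
\]
We may assume $K'\ge1$. Let $T=\lceil(K'+\log n)^{1/A}\rceil$. Then $T\le\tau(M)$, $K'\le T^A$ and $\log n\le T^A$. In
particular $T$ is as large as we please in terms of $A$, if $n_0(A)$ is large.

\emph{Sizes.} By the divisor bound, $\tau(M)^{A+1}\le c(A)\sqrt M$ for some constant $c(A)$. Since
$M\le n+K'\le n+\tau(M)^A$, it follows for large $n$ that
\[
M\le2n,\qquad K'T\le\tau(M)^{A+1}<n .
\]
So $\log_2M\le T^{A+1}$. Therefore \eqref{eq:data} holds with $a=A+1$, $g=C_1(A+3)$ and $j=2g+5$. For these values $j\ll A$
and $(j+1)/(j-g-2)=2$. Let $X$ be as in Proposition~\ref{prop:digits}.

\emph{The denominator.} Take $q$ from Proposition~\ref{prop:transfer}, applied to the fraction $K'/n$. Then
\[
q\le2T^{2A+2}\log_2n+2\le T^{3A+3}.
\]
Let $W$ be the power of $2$ in $[T^{3j^3},2T^{3j^3})$, and put $D=WXq$. Since $X,q\le W$, the integer $D$ is dense. Also
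$D\ge T^{A+2}\ge K'T^2$ and $\log_TD\ll A^3$.

\emph{Conclusion.} By Proposition~\ref{prop:transfer} there are integers $x\ge1$ and $0\le s,r\le D/T$ with
\[
\frac1M\cdot\frac{K'}n=\frac1x\cdot\frac s{DM}+\frac1{nx}\cdot\frac r{DM}.
\]
Proposition~\ref{prop:expand} applies with $Z=M$, because $WMX\mid DM$. It shows that $s/(DM)$ and $r/(DM)$ both have length
$O(A^3)$.
\end{proof}

\section{The lower bound and the corollaries}\label{sec:lower}

For positive terms, a lower bound of order $\log\log K$ is classical, with $n=K+1$ \cite{Erdos}. That example fails when
signs are allowed, and we use a covering argument instead.

\begin{proposition}\label{prop:lower}
Let $K,k\ge1$. The number of $n\in(K,2K]$ for which $K/n$ is a sum of at most $k$ terms $\pm1/x$, $x\in\Z_{>0}$, is at most
$100kK(4K)^{-2^{-k}}$. For fixed $\eps>0$ and $k\le(1-\eps)\log_2\log K$ this is $o(K)$ as $K\to\infty$.
\end{proposition}

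\begin{proof}
Let $S_k$ be the set of these sums, with $S_0=\{0\}$, and put $\delta=1/(4K)$. Let $\nu_k/\delta$ be the least number of
closed intervals of length $\delta$ that cover $S_k$; thus $\nu_0=\delta$.

Let $R>0$. An element of $S_k$ either lies in $[-k/R,k/R]$, or it lies in one of the at most $2R$ sets $\pm1/x+S_{k-1}$ with
$x\le R$. Hence
\[
\nu_k\le2k/R+\delta+2R\nu_{k-1}.
\]
We claim that $\nu_k\le25k\eta$ for $k\ge1$, where $\eta=\delta^{2^{-k}}$. By induction, or directly if $k=1$, we have
$\nu_{k-1}\le25k\eta^2$. With $R=1/(5\eta)$ we get $\nu_k\le20k\eta+\delta\le25k\eta$, as claimed.

The points $K/n$ with $K<n\le2K$ are more than $\delta$ apart. So at most $\nu_k/\delta\le100kK\eta$ of them lie in $S_k$.
If $2^k\le(\log K)^{1-\eps}$, then $\eta\le\exp(-(\log K)^\eps)$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:empty}]
For $n\le\exp(K^A)$ we have $\kappa\le\log_2\log K+O(1)$. So the first claim follows from Theorem~\ref{thm:A}(b). The second
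follows from Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $K\le\log n$. If $n$ is bounded, so is $\ell(K/n)\le K$. Otherwise apply (H) at $y=n/K$, where $\log y\sim\log n$. It
gives an integer $M\ge n/K$ with $\tau(M)\ge(\log y)^{1/A_0}$ and
\[
(KM-n)+\log n\le2(\log n)^{A_0+1}\le(\log y)^{A_0+2}\le\tau(M)^{A_0(A_0+2)} .
\]
So Theorem~\ref{thm:C} applies with $A=A_0(A_0+2)$, which proves the first claim. For $K<n<e^K$, Theorem~\ref{thm:A} gives
$\ell(K/n)\ll\log\log K$. The matching lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\section{Discussion}\label{sec:disc}

\emph{A barrier.} In Proposition~\ref{prop:scale}(b), the integers $s$, $r$ and $d$ depend only on $n$ modulo $KD$. So for
large $n$, Theorem~\ref{thm:B} is proved by finitely many identities whose denominators are linear or quadratic in $n$.
Nothing of this kind exists for positive terms. Results of the following type for $k=3$ are due to Schinzel
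\cite{Schinzel}.

\begin{proposition}\label{prop:barrier}
Let $K,m\ge1$, and let $F_1,\dots,F_k$ be integer-valued polynomials with positive leading coefficients. If
\[
\frac K{my+1}=\frac1{F_1(y)}+\dots+\frac1{F_k(y)}
\]
identically in $y$, then $k\ge K$.
\end{proposition}

\begin{proof}
Suppose that $F_1\cdots F_k$ has a real root $\theta\ge0$, and take the largest one. As $y$ decreases to $\theta$, all terms
on the right are positive and one of them is unbounded, while the left side is at most $K$. So there is no such root. Hence
every $F_i(0)$ is a positive integer, and $y=0$ gives $K\le k$.
\end{proof}

Thus the identities with fewer than $K$ terms and moduli at most $Q$ all miss the integers
$n\equiv1\pmod{\lcm(1,\dots,Q)}$. To reach every $n\le N$ in this way one needs moduli of size at least $(1-o(1))\log N$. The
modulus $q$ of Lemma~\ref{lem:q} is there for this reason.

\emph{Why three logarithms.} This paragraph is heuristic. Solutions with $k$ terms depend on about $2^k$ parameters
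\cite{Elsholtz}, so they should account for roughly $(\log q)^{2^k}$ classes modulo a typical $q$. To account for nearly all
$q$ classes we need $k\ge(1-o(1))\log_2\log q$. Since $q$ must reach $\log n$, we expect that identities cannot improve
Theorem~\ref{thm:A}(a), not even its leading constant, when $K$ is a power of $\log n$. In the same way, a typical prime $n$
should have roughly $(\log n)^{2^k}/K$ solutions with $k$ terms. This suggests that Theorem~\ref{thm:A}(a) gives the true
asymptotic length for most primes $n\ge K^2$, provided that $\log\log K/\log\log\log n\to\infty$.

\emph{What is missing.} Theorem~\ref{thm:C} isolates one kind of information that would give a bounded number of terms.
Among $R$ consecutive integers, the Chinese remainder theorem provides one with about $\log R/\log\log R$ prime factors.
Hypothesis (H) would follow from $\eps\log R$ prime factors, for $R$ a power of $\log n$. The ratio of these two quantities
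has order $\log\log\log n$, as does the bound of Theorem~\ref{thm:A}.

\emph{Questions.} Is $\max_{n>K}\ell(K/n)=o(K)$, unconditionally? By Theorem~\ref{thm:A}, only denominators that are triply
exponential in $K$ are in doubt. Is $\ell(K/n)$ unbounded on the pairs with $n\ge K^2$? Pomerance and Weingartner \cite{PW}
show that it exceeds $3$ there. If it were bounded, then Proposition~\ref{prop:transfer}, extended to cover numerators up
to a fixed power of $D$ less than $1$, might offer a route to Schinzel's conjecture with a bounded number of terms; the
heuristic above suggests that it is not bounded.

\appendix

\section{The sieve lemma}\label{app:sieve}

We use the fundamental lemma of sieve theory in dimension $2$ \cite[Theorem~2.5]{HR}. Together with Mertens' theorem it
gives the following statement, for absolute constants $C_0,z_0\ge2$. Let $z\ge z_0$, and delete at most $\min(2,p-1)$
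residue classes modulo each prime $p\le z$. Then among any $Y\ge z^{C_0}$ consecutive integers, at least
$Y/(C_0(\log z)^2)$ remain.

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Choose an absolute constant $c$ so large that, for all $\omega\ge2$, the number $z=\omega^c$ satisfies $z\ge z_0$ and
$z>4C_0\,\omega(\log z)^2$. Put $C_1=\lceil cC_0\rceil$, and consider $Y\ge\omega^{C_1}$ consecutive integers.

For each prime $p\mid\Delta$ we delete the classes $0$ and $v$ modulo $p$. For $p=2$ these classes coincide, because $v$ is
even. So at least $Y/(C_0(\log z)^2)$ integers survive the primes $p\le z$. The primes $p>z$ of $\Delta$ delete at most
\[
2\omega\Bigl(\frac Yz+1\Bigr)\le\frac{4\omega Y}z<\frac Y{C_0(\log z)^2}
\]
further integers. Hence some integer $u$ remains, and $\gcd(u(v-u),\Delta)=1$.
\end{proof}

\end{document}
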